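\documentclass[10pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Power of $d$ Choices\\ for Non-backtracking Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When each of $n$ balls joins the lightest of $d$ independent uniform bins out of $n$, the fullest bin holds $\log_d\log n+O(1)$ balls with high probability. Tang and Subramanian showed that this upper bound survives when the candidate bins are the positions of non-backtracking random walkers on an expander of logarithmic girth. They proved the same bound for two schemes in which the walkers are reset.

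We give one short proof for all three schemes. It derives two recursions for the final load profile, one from Chebyshev's inequality and one from Markov's inequality, and then solves them deterministically. A further first moment argument gives the bound $\log_d\log n+O(1+\log n/g)$ on expanders of any girth $g$ above a constant.
\end{abstract}

\section{Introduction}

Throwing $n$ balls into $n$ bins is the basic model of randomized load balancing. With one uniform choice per ball, the maximum load is $(1+o(1))\log n/\log\log n$ with high probability \cite{RS}. Azar, Broder, Karlin and Upfal \cite{ABKU} showed that it drops to $\log_d\log n+O(1)$ when every ball takes the lightest of $d\geq 2$ uniform bins. Their proof, known as layered induction, bounds the number of bins of load at least $i+1$ in terms of the number of load at least $i$.

Later work changed the way in which a ball draws its candidates. V\"ocking \cite{V} drew them from $d$ disjoint groups and improved the bound by breaking ties asymmetrically. Kenthapadi and Panigrahy \cite{KP} used the ends of a random edge of a graph. Godfrey \cite{G} and Greenhill, Mans and Pourmiri \cite{GMP} used random hyperedges, and Pourmiri \cite{P} gave each ball its own short non-backtracking walk.

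A walk that is shared by all the balls makes consecutive choices strongly dependent. Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} proved that a single non-backtracking walk on a high girth expander nevertheless gives the same maximum load as one uniform choice. They asked whether two such walks bring the load down to order $\log\log n$. Tang and Subramanian \cite[Theorem 4]{TS} proved the bound $\log_2\log n+O(1)$ for expanders of girth $\Omega(\log n)$. They also proved it for two schemes with resets \cite[Theorems 2 and 3]{TS}, and later studied a queueing version \cite{TS2}.

We know of no proof of these three theorems other than those in \cite{TS}. Each scheme has its own induction there. The one without resets cuts time into blocks and applies Bernstein's martingale inequality to the even and odd blocks separately. It then follows a sequence of deterministic thresholds through five ranges of levels. The mixing estimate it needs is obtained from Chebyshev polynomials.

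\textbf{\textit{Overview of Results:}} We prove the three theorems by one argument, for every fixed $d\geq2$ (Theorems \ref{thm:main} and \ref{thm:reset}). Let $x_i$ be the fraction of bins whose final load is at least $i$. For some $\delta=n^{-\Omega(1)}$ and some constant $L$, we show that with high probability
\[
x_{i+1}\leq (2x_i)^d+2\delta\qquad\text{and}\qquad x_{i+L+1}\leq \delta^{-1/2}(2x_i)^d\qquad\text{for all } 1\leq i\leq\log n .
\]
The first recursion brings $x_i$ down to $4\delta$ within $\log_d\log n+O(1)$ levels. The second then brings it below $1/n$ within $O(1)$ more.

The proof is short for two reasons. First, the recursions relate the random variables $x_i$ themselves, so no thresholds have to be fixed in advance. Second, each recursion can afford a polynomial error, additive in one case and multiplicative in the other, so exponential tail bounds are unnecessary. In Section \ref{sec:disc} we also treat general girth, which recovers and sharpens \cite[Theorem 6]{TS}.

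Several ingredients are not new. Counting balls by height comes from \cite{ABKU}, and approximate recursions for load fractions appear, for example, in \cite{LM}. From \cite{TS} we keep three ideas: comparing with the loads one mixing time earlier, treating recent revisits as an error, and advancing $L+1$ levels at a time near the top. The estimates for a single walk go back to \cite{ABLS}. We prove everything that the theorems require.

\subsection{Moment Inequalities}

We use the following elementary forms of the inequalities of Chebyshev and Markov. The point to note is that the bound $B$ may depend on the whole future of the process.

\begin{lemma}\label{lem:mom}
Let $(\F_t)_{t\in\mathbb Z}$ be a filtration and $T\geq1$ an integer. Let $X(1),\dots,X(n)\in\{0,1\}$ be adapted, with average $\overline X$. Let $B$ be any random variable such that $\E[X(t)\mid\F_{t-T}]\leq B$ a.s.\ for all $t$. Then for all $\delta,M>0$,
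\[
\text{(a)}\quad \Pr(\overline X>B+\delta)\leq\frac{2T}{\delta^2n},
\qquad\qquad
\text{(b)}\quad \Pr(\overline X>MB)\leq\frac1M .
\]
\end{lemma}

\begin{proof}
Write $p(t)=\E[X(t)\mid\F_{t-T}]$.

(a) Let $Y(t)=X(t)-p(t)\in[-1,1]$. If $s\leq t-T$, then $Y(s)$ is $\F_{t-T}$-measurable, so $\E[Y(s)Y(t)]=0$. Hence $\E[(\sum_tY(t))^2]\leq 2nT$. The event $\overline X>B+\delta$ forces $\sum_tY(t)>\delta n$, and Chebyshev's inequality applies.

(b) Let $R(t)=X(t)/p(t)$ if $p(t)>0$, and $R(t)=0$ otherwise. Then $\E[R(t)]\leq1$ and $X(t)=p(t)R(t)\leq BR(t)$ a.s. The event $\overline X>MB$ forces $\sum_tR(t)>Mn$, and Markov's inequality applies.
\end{proof}

\section{The Scheme without Resets: Model}\label{sec:model}

Fix $d\geq2$ and $k\geq3$. The bins are the vertices of a simple $k$-regular graph $G=(V,E)$ with $|V|=n$. The state of a \emph{non-backtracking walker} is a directed edge $(u,v)$, and its position is $v$. In one step it moves to $(v,w)$, where $w$ is uniform among the $k-1$ neighbors of $v$ other than $u$. The uniform distribution on directed edges is stationary. Starting from it amounts to starting at a uniform vertex and stepping first to a uniform neighbor.

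Let $W(t)=(W_1(t),\dots,W_d(t))$, $t\geq1$, be the positions of $d$ independent stationary walkers. For $t=1,\dots,n$, ball $t$ \emph{probes} the bins $W_1(t),\dots,W_d(t)$ and joins one of least load. Ties may be broken by any rule that does not look at future steps of the walkers. This is the third scheme of \cite{TS}.

\begin{assump}[High Girth Expander]\label{as:exp}
There are constants $\lambda<k$ and $\alpha>0$ such that, for all large $n$,
\begin{enumerate}
\item[(i)] all eigenvalues of the adjacency matrix on the orthogonal complement of the constant vectors lie in $[-\lambda,\lambda]$;
\item[(ii)] the girth $g$ of $G$ is at least $\alpha\log n$.
\end{enumerate}
\end{assump}

Up to renaming the constants, this is Assumption 3 of \cite{TS}.

\subsection{Model Setup}

Let $\F_t$ be generated by the states of the walkers and the placements of the balls up to and including time $t$. For $i\geq1$, let $S_i(t)$ be the set of bins of load at least $i$ after ball $t$ is placed. For $t\leq0$, we take $\F_t$ trivial and $S_i(t)$ empty. Put
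\[
x_i=|S_i(n)|/n .
\]
A ball has \emph{height} $i$ if it is the $i$-th ball to join its bin. Thus exactly $nx_i$ balls have height $i$. The sequence $x_i$ is non-increasing, and $x_i\leq1/i$.

Logarithms without a base are natural, and ``with high probability'' means with probability $1-o(1)$. We assume throughout that $n$ is large.

\section{The Scheme without Resets: Main Results}

\begin{thm}\label{thm:main}
Under Assumption \ref{as:exp}, with high probability no bin receives more than $\log_d\log n+O(1)$ balls. The implied constant depends only on $d,k,\lambda,\alpha$.
\end{thm}

We compare the loads that ball $t$ sees with the loads at time $t-T$, where $T$ is a mixing time. Given the history up to time $t-T$, the probes of ball $t$ are nearly uniform. In the meantime their loads have usually not changed at all, which gives the first recursion. They have never changed by more than a constant, which gives the second.

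\subsection{Preliminary Results}

We need the known fact that non-backtracking walks on expanders mix exponentially fast \cite{ABLS,TS2}. The Appendix has a short direct proof.

\begin{lemma}\label{lem:mix}
Under Assumption \ref{as:exp}(i) there are $C\geq1$ and $\rho\in(0,1)$, depending only on $k$ and $\lambda$, with the following property. From any initial directed edge, the position $Z(u)$ of a walker after $u\geq0$ steps satisfies $|\Pr(Z(u)=v)-1/n|\leq C\rho^u$ for all $v\in V$.
\end{lemma}

The next lemma lists all that we use about the walkers. Given $T$, let $\D_t$ be the event that ball $t$ shares a probe with some ball $s$ such that $t-T<s<t$.

\begin{lemma}\label{lem:prop}
Under Assumption \ref{as:exp} there are constants $\gamma>0$ and $L\in\mathbb N$, and an integer $1\leq T\leq n^{1-3\gamma}$, such that the following hold with $\delta=n^{-\gamma}$.
\begin{enumerate}
\item[(P1)] $\Pr(W(t)=w\mid\F_{t-T})\leq(2/n)^d$ for every ball $t$ and every $w\in V^d$.
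\item[(P2)] $\Pr(\D_t\mid\F_{t-T})\leq\delta$ for every ball $t$.
\item[(P3)] With high probability, no bin receives more than $L$ of any $T$ consecutive balls.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=O(\log n)$ be the least integer with $C\rho^T\leq1/n$. Given $\F_{t-T}$, the walkers are independent, and $W_j(t)$ takes each value with probability at most $2/n$. This follows from Lemma \ref{lem:mix}, or from stationarity if $t\leq T$. It gives (P1), and also $\Pr(W_j(t)=W_l(s)\mid\F_{t-T})\leq2/n$ for $l\neq j$.

A non-backtracking walk needs at least $g$ steps to return to a vertex. Hence for $u\geq1$,
\begin{equation}\label{eq:return}
\Pr(W_j(s+u)=W_j(s)\mid\F_s)\leq q_u:=\Big(\frac1n+C\rho^u\Big)\one_{\{u\geq g\}} .
\end{equation}
A union bound gives
\begin{equation}\label{eq:eps}
\Pr(\D_t\mid\F_{t-T})\leq\frac{2d(d-1)T}{n}+d\sum_{u=1}^{T-1}q_u\leq\varepsilon:=\frac{2d^2T}{n}+\frac{dC\rho^g}{1-\rho}.
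\end{equation}
Since $g\geq\alpha\log n$, (P2) holds for a small enough $\gamma\leq1/4$. Finally, in $T$ consecutive steps a walker visits each bin at most $\lceil T/g\rceil=O(1)$ times. So the event in (P3) always occurs for a suitable constant $L$.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that the conclusion of Lemma \ref{lem:prop} holds. Then with high probability, for all $1\leq i\leq\log n$,
\begin{align}
x_{i+1}&\leq(2x_i)^d+2\delta,\label{eq:rec1}\\
x_{i+L+1}&\leq\delta^{-1/2}(2x_i)^d.\label{eq:rec2}
\end{align}
\end{lemma}

\begin{proof}
Let $\HH_{i,t}$ be the event that all probes of ball $t$ lie in $S_i(t-T)$. This set is $\F_{t-T}$-measurable and is contained in $S_i(n)$, so (P1) gives
\begin{equation}\label{eq:H}
\Pr(\HH_{i,t}\mid\F_{t-T})\leq\Big(\frac{2|S_i(t-T)|}{n}\Big)^d\leq(2x_i)^d .
\end{equation}

If ball $t$ has height $i+1$, then all its probes lie in $S_i(t-1)$. Unless $\D_t$ occurs, their loads at times $t-1$ and $t-T$ are equal. So $\HH_{i,t}\cup\D_t$ occurs. Apply Lemma \ref{lem:mom}(a) with $X(t)$ the indicator that ball $t$ has height $i+1$, and with $B=(2x_i)^d+\delta$. Here $\overline X=x_{i+1}$, so \eqref{eq:rec1} fails with probability at most $2T/(\delta^2n)\leq2n^{-\gamma}$.

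If ball $t$ has height $i+L+1$, then all its probes lie in $S_{i+L}(t-1)$. On the event in (P3) this implies $\HH_{i,t}$, so on that event $x_{i+L+1}\leq\frac1n\sum_t\one_{\HH_{i,t}}$. By Lemma \ref{lem:mom}(b) with $B=(2x_i)^d$, this average exceeds $\delta^{-1/2}(2x_i)^d$ with probability at most $n^{-\gamma/2}$.

A union bound over $i\leq\log n$ finishes the proof.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:solve}

Assume \eqref{eq:rec1} and \eqref{eq:rec2}. What remains is deterministic, and all levels used are below $\log n$. Put $y_i=8x_i$. Then $y_{24}\leq1/3$, and \eqref{eq:rec1} gives
\[
y_{i+1}\leq\tfrac12y_i^d+16\delta\leq\max\{y_i^d,\,32\delta\}.
\]
Since $32\delta\leq1$, induction yields $y_{24+j}\leq\max\{3^{-d^j},32\delta\}$. Since $\delta\geq1/n$, it follows that
\begin{equation}\label{eq:bulk}
x_h\leq4\delta,\qquad\text{where } h=24+\lceil\log_d\log n\rceil .
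\end{equation}

For $i\geq h$ we now have $(2x_i)^d\leq(2x_i)^2\leq16\delta x_i$, so \eqref{eq:rec2} gives $x_{i+L+1}\leq16n^{-\gamma/2}x_i$. With $m=\lceil3/\gamma\rceil$,
\[
x_{h+m(L+1)}\leq16^mn^{-3/2}<\frac1n .
\]
Thus no bin reaches load $h+m(L+1)=\log_d\log n+O(1)$. \qed

\section{The Schemes with Resets: Model}

The first two schemes of \cite{TS} need no expansion. At a \emph{reset}, the walkers are placed on fresh independent uniform directed edges. Time $1$ counts as a reset. A \emph{run} lasts from one reset until just before the next. Balls are placed as before, and we keep the notation of Section \ref{sec:model}. Both schemes have an integer parameter $T\geq1$.

In the \emph{first scheme}, each walker proposes its next step at every time $t\geq2$. A reset takes place instead of these steps if a proposed position was already probed in the current run, or if the run already has length $T$. Here the degree may be any $k\geq2$.

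\begin{assump}\label{as:first}
There is a constant $\beta>0$ with $T\leq n^{1-\beta}$, and a run has the full length $T$ with probability at least $0.9$.
\end{assump}

This covers the choice $T=\lfloor c\log n\rfloor$ of \cite{TS}, and also their example of a cycle with $T=\lfloor n^{0.4}\rfloor$.

In the \emph{second scheme}, the resets take place at times $1,T+1,2T+1,\dots$.

\begin{assump}\label{as:second}
There are constants $c,\alpha>0$ with $T=\lfloor c\log n\rfloor$ and $g\geq\alpha\log n$, and $k\geq3$.
\end{assump}

\section{The Schemes with Resets: Main Results}

\begin{thm}\label{thm:reset}
Consider the first scheme under Assumption \ref{as:first}, or the second scheme under Assumption \ref{as:second}. With high probability, no bin receives more than $\log_d\log n+O(1)$ balls.
\end{thm}

Lemma \ref{lem:key} and Section \ref{sec:solve} used nothing about the probes beyond the conclusion of Lemma \ref{lem:prop}. It is therefore enough to check (P1)--(P3). Only the random reset times of the first scheme need some preparation.

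\subsection{Preliminary Results}

\begin{lemma}\label{lem:reset}
In the first scheme, under Assumption \ref{as:first}, for every ball $t$, every integer $s<t$ and every $w\in V^d$,
\[
\Pr\big(W(t)=w\text{ and there is a reset in }(s,t]\ \big|\ \F_s\big)\leq2n^{-d}.
\]
\end{lemma}

\begin{proof}
Attach to each time $u\geq1$ its own independent family $W^u$ of $d$ stationary walks. The walkers follow $W^u$ during the run starting at $u$, if there is one. Let $\R_u$ be the event of a reset at $u$. For $u>s$, the family $W^u$ is independent of $\sigma(\F_s,\R_u)$.

Let $I=(\max\{s,t-T,0\},t]$. On the event in the lemma, the run containing $t$ starts at some $u\in I$, and $W^u(t)=w$. So the probability is at most $n^{-d}\sum_{u\in I}\Pr(\R_u\mid\F_s)$. The length of a run starting at $u$ is determined by $W^u$, and at most one run of full length can start in $I$. Hence $0.9\sum_{u\in I}\Pr(\R_u\mid\F_s)\leq1$.
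\end{proof}

\subsection{Proof of the Main Theorem}

\emph{The first scheme.} Take $\gamma=\beta/3$. There is always a reset in $(t-T,t]$, so Lemma \ref{lem:reset} gives (P1). A bin probed by ball $s$ can be probed by a later ball $t$ only if there is a reset in $(s,t]$. By Lemma \ref{lem:reset}, given $\F_s$, ball $t$ probes this bin with probability at most $2d/n$. Hence $\Pr(\D_t\mid\F_{t-T})\leq2d^2T/n\leq n^{-\gamma}$, which is (P2).

By successive conditioning, any $L+1$ given balls join the same bin with probability at most $(2d/n)^L$. So the event in (P3) fails with probability at most $nT^L(2d/n)^L$. This is $o(1)$ for $L=\lceil2/\beta\rceil$.

\medskip
\emph{The second scheme.} Given $\F_{t-T}$, the walkers are independent and $W(t)$ is uniform. This gives (P1), and also $\Pr(W_j(t)=W_l(s)\mid\F_{t-T})=1/n$ for $l\neq j$.

For $s<t$, consider $\Pr(W_j(t)=W_j(s)\mid\F_s)$. It equals $1/n$ if there is a reset in $(s,t]$. If there is none, it vanishes unless $t-s\geq g$. In the remaining case we argue as in \cite{ABLS}. Put $r=\lfloor(g-1)/2\rfloor$. Given $\F_{t-r}$, the walker has $(k-1)^r$ equally likely continuations up to time $t$. They end at distinct vertices, since $G$ has no cycle of length at most $2r$. So the probability is at most $(k-1)^{-r}$. Altogether,
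\[
\Pr(\D_t\mid\F_{t-T})\leq d^2T\max\{1/n,(k-1)^{-r}\}=n^{-\Omega(1)},
\]
which gives (P2) for a small enough $\gamma\leq1/4$. Any $T$ consecutive balls meet at most two runs, so a bin receives at most $2d\lceil T/g\rceil=O(1)$ of them. This gives (P3). \qed

\section{Discussion}\label{sec:disc}

We return to the scheme without resets. When the girth is $o(\log n)$, property (P3) may fail, but the first recursion is still available. Replacing the second recursion by a contraction in expectation gives a bound for general girth.

\begin{thm}\label{thm:girth}
There are constants $g_0$ and $\kappa$, depending only on $d,k,\lambda$, with the following property. If $G$ satisfies Assumption \ref{as:exp}(i) and has girth $g\geq g_0$, then with high probability the maximum load of the scheme without resets is at most
\[
\log_d\log n+\kappa\Big(1+\frac{\log n}{g}\Big).
\]
\end{thm}

\begin{proof}
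Keep $T$, $q_u$ and $\varepsilon$ from the proof of Lemma \ref{lem:prop}, and put $\delta=\max\{\rho^{g/2},n^{-1/4}\}$. Choose $g_0$ so that $\varepsilon\leq\delta\leq17^{-2}$ for large $n$. Then (P1) and (P2) hold with this $\delta$. The proofs of \eqref{eq:rec1} and \eqref{eq:bulk} did not use (P3). They show that $x_h\leq4\delta$ except with probability at most $2T\log n/(\delta^2n)=o(1)$.

Let $\tau$ be the largest $t\leq n$ with $|S_h(t)|\leq4\delta n$. Then $\{t\leq\tau\}\in\F_t$, and $\tau=n$ with high probability. Let $\nu_i=|S_i(\tau)|$, which is the number of balls $t\leq\tau$ of height $i$.

\begin{claim}
For all $i\geq h$, we have $\E[\nu_{i+d}]\leq17\delta\,\E[\nu_i]$.
\end{claim}

\begin{proof}[Proof of Claim]
Split the balls $t\leq\tau$ of height $i+d$ according to whether $\HH_{i,t}$ occurs.

Those for which it occurs number at most $\sum_t\one_{\{t-T\leq\tau\}}\one_{\HH_{i,t}}$. On the event $\{t-T\leq\tau\}\in\F_{t-T}$ we have $|S_i(t-T)|\leq\nu_i\leq4\delta n$. There \eqref{eq:H} gives $\Pr(\HH_{i,t}\mid\F_{t-T})\leq16\delta\nu_i/n$. So the expected number of these balls is at most $16\delta\,\E[\nu_i]$.

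Each remaining ball $t$ has a probe $v\in S_{i+d-1}(t-1)\setminus S_i(t-T)$. The $i$-th ball of $v$ arrived at some time $s\in(t-T,t)$, and we charge $t$ to $s$. Note that $v$ is probed by at least $d$ balls in $[s,t)$, and then by ball $t$. So if $N$ balls in $[s,s+T)$ probe $v$, at most $\max\{N-d,0\}$ balls are charged to $s$. This is at most the number of visits to $v$ during $[s,s+T)$ when the first visit of each walker is left out.

Condition on the history up to a walker's first such visit and apply \eqref{eq:return}. Summing over the walkers shows that, given $\F_s$, the expected charge to $s$ is at most $d\sum_{u<T}q_u\leq\varepsilon\leq\delta$. Only balls $s\leq\tau$ of height $i$ are charged, and this condition is $\F_s$-measurable. So the expected number of remaining balls is at most $\delta\,\E[\nu_i]$.
\end{proof}

Take $m=\lceil4\log n/\log(1/\delta)\rceil=O(1+\log n/g)$. Since $17\delta\leq\delta^{1/2}$, the claim gives $\E[\nu_{h+dm}]\leq n\delta^{m/2}\leq1/n$. With high probability $\tau=n$ and $\nu_{h+dm}=0$, so no bin reaches load $h+dm$.
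\end{proof}

\begin{remark}
For $g=\Omega(\log n/\log\log n)$, Theorem \ref{thm:girth} gives the $O(\log\log n)$ bound of \cite[Theorem 6]{TS}. For $g=\omega(\log n/\log\log n)$ it gives $(1+o(1))\log_d\log n$. The term $\log n/g$ cannot be reduced in order. By \cite[Theorem 5]{TS}, two walkers produce a load of $\Omega(\log n/g)$ with high probability whenever every vertex lies on a cycle of length $g$.
\end{remark}

\begin{remark}
If a smaller failure probability is wanted, apply the Azuma--Hoeffding inequality to the variables $Y(t)$ in each residue class modulo $T$. For $T\leq n$, this replaces the bound in Lemma \ref{lem:mom}(a) by $T\exp(-\delta^2n/(4T))$. The proof above then gives Theorem \ref{thm:girth}, and hence Theorem \ref{thm:main}, with failure probability $O(1/n)$.
\end{remark}

\section{Conclusion}

The bound $\log_d\log n+O(1)$ follows from three properties of the probes. They are nearly uniform given the distant past, they rarely repeat a recent probe, and they send only boundedly many balls to one bin in a short window. First and second moments suffice to turn these properties into the bound, and all three schemes of Tang and Subramanian have them.

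We have considered only upper bounds. We also leave open whether a girth of $o(\log n)$ can guarantee an additive error of $O(1)$ without resets.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
We use the three-term recurrence that underlies \cite{ABLS}, and bound its characteristic roots directly. Let the initial edge be $(Z(-1),Z(0))$. Fix a real orthonormal eigenbasis of the adjacency matrix on the orthogonal complement of the constant vectors. For a basis vector $f$ with eigenvalue $\theta$, put $a_u=\E[f(Z(u))]$. The sum of $f$ over the neighbors of $Z(u)$ is $\theta f(Z(u))$, and the next step excludes only $Z(u-1)$. Hence
\[
(k-1)a_{u+1}=\theta a_u-a_{u-1},\qquad u\geq0 .
\]

Let $z_1,z_2$ be the roots of $(k-1)z^2-\theta z+1$. Non-real roots have modulus $(k-1)^{-1/2}$. A real root $z$ satisfies
\[
(k-1)|z|+\frac1{|z|}=|\theta|\leq\lambda<k .
\]
The left side is at least $k$ when $|z|\geq1$, so $|z|<1$. The left side is then at least $k|z|$, so $|z|\leq\lambda/k$. In all cases
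\[
|z_1|,|z_2|\leq\eta:=\max\{(k-1)^{-1/2},\lambda/k\}<1 .
\]

The recurrence gives $a_u-z_1a_{u-1}=z_2^u(a_0-z_1a_{-1})$. By induction,
\[
|a_u|\leq(u+1)\eta^u\big(|f(Z(0))|+|f(Z(-1))|\big).
\]
Square this and sum over the basis. Since $\sum_ff(v)^2\leq1$ for every vertex $v$, Parseval's identity yields
\[
\sum_{v\in V}\Big(\Pr(Z(u)=v)-\frac1n\Big)^2=\sum_f\big(\E[f(Z(u))]\big)^2\leq4(u+1)^2\eta^{2u}.
\]
The lemma follows with $\rho=\sqrt\eta$ and $C=\sup_{u\geq0}2(u+1)\rho^u$.
\end{proof}

\end{document}
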